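\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,framed,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{nosep}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}
\newtheorem{obs}[defn]{Observation}

\newcommand{\MPoA}{\operatorname{M-PoA}}
\newcommand{\TPoA}{\operatorname{T-PoA}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\load}{F^{\Delta}}

\title{Tight Bounds on the Price of Anarchy\\ for Instantaneous Dynamic Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an instantaneous dynamic equilibrium (IDE) of Vickrey's queueing model, particles leave every node along a path that is shortest for the present queues. For single-sink networks with total inflow volume $U$ and total edge travel time $\tau$, Graf and Harks showed that the price of anarchy of IDE lies between $\Omega(U\log\tau)$ and $\bigO(U\tau)$, for both makespan and total travel time. We improve both bounds and show that the correct order is $U\tau/\log\tau$. Our upper bound holds for all $U$. The matching lower bound holds as soon as $U$ exceeds a constant multiple of $\log^2\tau$, and comes from a network in which the queues simulate a binary counter.
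\end{abstract}

\section{Introduction}

Flows over time describe how congestion builds up and dissolves in a traffic network. In the deterministic queueing model, which goes back to Vickrey~\cite{Vickrey}, each edge $e$ has a travel time $\tau_e$ and a capacity $\nu_e$. Flow that arrives faster than the capacity allows is stored in a queue at the tail of the edge.

Which flow arises depends on what the travelers know. In a \emph{dynamic equilibrium} they foresee all future queues~\cite{KS,CCL}. In an \emph{instantaneous dynamic equilibrium (IDE)} they see only the present queues, and at each node they continue along a path that is shortest with respect to these. The idea originates in transportation science~\cite{FLTW,RB}. We use the formulation of Graf, Harks and Sering~\cite{GHS}, who proved that IDE exist and that, with a single sink, every IDE eventually empties the network. This can take long, because particles may travel around cycles many times.

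\subsection{Motivating Example and Price of Anarchy}

Suppose that two units of flow enter an edge of capacity $1$ at rate $2$. They build a queue of length $1$, and this queue may divert a much larger volume further upstream. The two units leave the edge at rate $1$, so on their own they will not queue again. Now suppose that the first unit takes a detour of one time unit and the second does not. Then the two units travel side by side, and they build a new queue as soon as their routes merge into an edge of capacity $1$.

In an IDE such a detour must itself be caused by a queue further downstream. But one queue is visible at all upstream nodes at once, so it can restore many such pairs at the same time. The efficiency of IDE depends on how far this effect can be compounded.

\medskip\noindent
\textbf{Question} (PoA): In a single-sink network with total inflow volume $U$ and total edge travel time $\tau$, by what factor can the makespan or the total travel time of an IDE exceed the optimum?
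\medskip

The two worst-case factors are denoted by $\MPoA(U,\tau)$ and $\TPoA(U,\tau)$. For integer travel times and capacities, Graf and Harks~\cite{GH} proved that both are in $\bigO(U\tau)$ and, if $U\ge2\tau$, in $\Omega(U\log\tau)$. To our knowledge these are the best bounds so far. Their dependence on $\tau$ differs exponentially.

\subsection{Our Results and Proof Techniques}

We close this gap. All logarithms are to base $2$.

\begin{framed}\noindent
Thm.~\ref{thm:term}/Thm.~\ref{thm:upper}: In a multi-source single-sink network, every IDE terminates within time $\bigO(\tau+U\tau/\log\tau)$ after the inflow has ended. For all $U\ge1$ and $\tau\ge2$,
\[\MPoA(U,\tau),\ \TPoA(U,\tau)\ \le\ 162\,\frac{U\tau}{\log\tau}.\]
\end{framed}

The proof orders the particles by the time at which they would reach the sink if nothing delayed them any further. We show that the first $m$ units in this order are delayed by at most $2^{\bigO(m)}$, whatever the network and whatever the volume behind them. The reason is that detours require queues further ahead, while a bounded volume can form substantial queues only a bounded number of times before it needs another detour. It follows that, as long as enough flow is left, a volume of $\Omega(\log\tau)$ reaches the sink in every period of length $3\tau$. The argument of~\cite{GH} guarantees a constant volume in a period of this order.

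\begin{framed}\noindent
Thm.~\ref{thm:lower}: For all $\tau\ge2^{10}$ and $U\ge900\log^2\tau$,
\[\MPoA(U,\tau),\ \TPoA(U,\tau)\ \ge\ 2^{-24}\,\frac{U\tau}{\log\tau}.\]
This holds already for a single source with constant inflow rate on $[0,1)$.
\end{framed}

We take the outline of the construction from~\cite{GH}. A large pulse of flow travels around a cycle and alternately releases some flow and is blocked by the queues of the released flow, while the optimum uses a bypass. The blocking mechanism is new. We arrange $\bigO(k)$ units of flow as a binary counter with $k$ bits, which produces a queue $2^k-1$ times in a network of total length $\bigO(2^k)$.

For large $\tau$ the condition on $U$ is much weaker than $U\ge2\tau$. For the makespan it is necessary up to a factor of order $\log\log\tau$ (Theorem~\ref{thm:small}). We have not optimized the constants.

\subsection{Further Related Work}

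Graf and Harks~\cite{GHalg} gave a finite algorithm for computing single-sink IDE, and Graf's monograph~\cite{Graf} treats the model in depth. With several sinks an IDE can cycle forever~\cite{GHS}, so the price of anarchy is infinite. In acyclic networks every feasible flow terminates within time $U+\tau$ after the inflow has ended~\cite{GH}; Cao, Chen, Chen and Wang~\cite{CCCW} proved an atomic counterpart. A recent report~\cite[Section~10.42.1]{Senge} announces that single-sink IDE have bounded queues under a permanent inflow strictly below the minimum cut capacity. We do not use that result. For dynamic equilibria, Correa, Cristi and Oosterwijk~\cite{CCO} showed that the makespan price of anarchy is $e/(e-1)$, subject to a monotonicity conjecture.

\section{Model}\label{sec:model}

We use the model of~\cite{GH}. A network consists of a finite directed graph $G=(V,E)$, positive integer travel times $\tau_e$ and capacities $\nu_e$, a sink $t$ that is reachable from all nodes, and integrable inflow rates $u_v\ge0$ with bounded support for $v\ne t$. The sets of edges leaving and entering $v$ are $\delta^+_v$ and $\delta^-_v$.

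A \emph{flow over time} $f$ assigns to each edge an inflow rate $f_e^+\ge0$ and an outflow rate $f_e^-\ge0$. All rates vanish at negative times, and conditions on rates are required almost everywhere. We write $F_e^+(\theta)$, $F_e^-(\theta)$ and $U_v(\theta)$ for the integrals of $f_e^+$, $f_e^-$ and $u_v$ up to time $\theta$. The \emph{queue length} is $q_e(\theta)\coloneqq F_e^+(\theta)-F_e^-(\theta+\tau_e)$, and the volume that has reached the sink is
\[Z(\theta)\coloneqq\sum_{e\in\delta_t^-}F_e^-(\theta)-\sum_{e\in\delta_t^+}F_e^+(\theta).\]
The flow is \emph{feasible} if $Z$ is non-decreasing, $f_e^-=0$ on $[0,\tau_e)$, and
\begin{align}
\sum_{e\in\delta_v^+}f_e^+(\theta)-\sum_{e\in\delta_v^-}f_e^-(\theta)&=u_v(\theta)\qquad\text{for }v\ne t,\label{eq:cons}\\
f_e^-(\theta+\tau_e)&=\begin{cases}\nu_e,&q_e(\theta)>0,\\ \min\{f_e^+(\theta),\nu_e\},&\text{otherwise.}\end{cases}\label{eq:cap}
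\end{align}
In a feasible flow, $q_e$ is continuous and non-negative, and
\begin{equation}\label{eq:drain}
q_e(\zeta)\ge q_e(\sigma)-\nu_e(\zeta-\sigma)\qquad\text{for }\zeta\ge\sigma.
\end{equation}

\paragraph{Objectives of Flows over Time.}
Let $U>0$ be the total inflow volume, let $\theta_0$ be the first time with $\sum_vU_v(\theta_0)=U$, and let $\tau\coloneqq\sum_e\tau_e$. The volume in the network is
\[\load(\theta)\coloneqq\sum_e\big(F_e^+(\theta)-F_e^-(\theta)\big)=\sum_vU_v(\theta)-Z(\theta).\]
The \emph{makespan} and the \emph{total travel time} are
\[\Theta(f)\coloneqq\inf\{\theta\ge\theta_0\mid\load(\theta)=0\},\qquad\Xi(f)\coloneqq\int_0^\infty\load(\theta)\,d\theta.\]
For flows of finite makespan, $\Xi(f)=\sum_e\int_0^\infty c_e(\theta)f_e^+(\theta)\,d\theta$ by~\cite[Lemma~2.5]{GH}, where $c_e(\theta)\coloneqq\tau_e+q_e(\theta)/\nu_e$ is the \emph{instantaneous travel time}.

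Let $d_v$ be the length of a \emph{physically shortest} $v$-$t$ path, that is, one that is shortest for the $\tau_e$. For $e=vw$ put
\[\lambda_e\coloneqq\tau_e+d_w,\qquad r_e\coloneqq\lambda_e-d_v.\]
The non-negative integer $r_e$ is the length of the detour made by entering $e$. We have $\lambda_e\le\tau$, since a shortest $w$-$t$ path does not contain $e$.

\begin{lemma}\label{lem:opt}
Every feasible flow satisfies $Z(x)\le A(x)\coloneqq\sum_{v\ne t}U_v(x-d_v)$ for all $x$. In particular, $\Theta(f)\ge\theta_0+1$ and $\Xi(f)\ge U$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:cons} up to time $x-d_v$ and summing over $v$ gives
\[A(x)-Z(x)=\sum_{e=vw}\big(F_e^+(x-d_v)-F_e^-(x-d_w)\big).\]
Each term is non-negative, as $F_e^-(x-d_w)\le F_e^+(x-\lambda_e)$ and $\lambda_e\ge d_v$. Since $d_v\ge1$ for $v\neq t$, we get $\load(x)\ge\sum_v(U_v(x)-U_v(x-1))$, which implies the other two statements.
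\end{proof}

\paragraph{IDE Flows and their PoA.}
Let $\ell_v(\theta)$ be the distance from $v$ to $t$ for the edge lengths $c_e(\theta)$. An edge $e=vw$ is \emph{active} at time $\theta$ if $\ell_v(\theta)=c_e(\theta)+\ell_w(\theta)$.

\begin{defn}
A feasible flow is an \emph{IDE} if $f_e^+(\theta)>0$ only when $e$ is active at time $\theta$. For positive integers $U$ and $\tau$, we let $\MPoA(U,\tau)$ be the supremum of $\Theta(f)/\Theta(g)$ over all networks with these parameters, all IDE $f$ and all feasible flows $g$. Replacing $\Theta$ by $\Xi$ defines $\TPoA(U,\tau)$.
\end{defn}

\section{Upper Bounds}\label{sec:upper}

Throughout this section $f$ is an IDE. The equilibrium condition enters only through the following observation, a quantitative form of~\cite[Lemma~4.4]{GHS}.

\begin{obs}\label{obs:detour}
If $e=vw$ is active at time $\sigma$ and $P$ is a physically shortest $v$-$t$ path, then $\sum_{e'\in P}q_{e'}(\sigma)/\nu_{e'}\ge r_e$. Indeed,
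\[d_v+\sum_{e'\in P}q_{e'}(\sigma)/\nu_{e'}\ge\ell_v(\sigma)=c_e(\sigma)+\ell_w(\sigma)\ge\lambda_e.\]
\end{obs}

The \emph{virtual arrival time} of a particle is the time at which it would reach $t$ without further waiting or detours. For a particle at node $v$ at time $\theta$ it is $\theta+d_v$. Fix a starting time $a\ge0$ and ignore the flow that arrived before $a$. The distribution of the virtual arrival times at time $\theta\ge a$ is the following measure on $[a,\infty)$, where $\delta_y$ is the unit mass at $y$:
\begin{align*}
\mu_\theta\coloneqq{}&Z'(x)\one_{[a,\theta)}(x)\,dx+\sum_{v\ne t}u_v(x-d_v)\one_{[\theta+d_v,\infty)}(x)\,dx\\
&+\sum_{e=vw}f_e^-(x-d_w)\one_{[\theta+d_w,\theta+\lambda_e)}(x)\,dx+\sum_eq_e(\theta)\,\delta_{\theta+\lambda_e}.
\end{align*}
The four terms describe flow that has arrived, has yet to enter, is moving, and is waiting. The last two have total mass $\load(\theta)$. For integers $n\ge0$ and for $x\ge a$ let
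\[N_n(x)\coloneqq\mu_{a+n}\big([a,x)\big).\]
This function is non-decreasing and left-continuous, hence lower semicontinuous. It equals $Z(x)-Z(a)$ once $a+n\ge x$.

We call the passage from $\theta=a+n$ to $\theta+1$ \emph{step $n$}. For this step and an edge $e=vw$ define
\begin{align*}
\alpha_e&\coloneqq q_e(\theta)\,\delta_{\theta+\lambda_e}+f_e^+(x-d_v)\one_{[\theta+d_v,\theta+1+d_v)}(x)\,dx,\\
\beta_e&\coloneqq q_e(\theta+1)\,\delta_{\theta+1+\lambda_e}+f_e^-(x-d_w)\one_{[\theta+\lambda_e,\theta+1+\lambda_e)}(x)\,dx.
\end{align*}
Both measures have mass $F_e^+(\theta+1)-F_e^-(\theta+\tau_e)$. By \eqref{eq:cons} and the definition of $Z$,
\begin{equation}\label{eq:step}
\mu_\theta-\sum_e\alpha_e=\mu_{\theta+1}-\sum_e\beta_e\ \ge0,
\end{equation}
where the inequality holds because $\tau_e\ge1$.

\begin{lemma}\label{lem:step}
Let $\theta=a+n$ and $x\ge a$.
\begin{enumerate}[label=(\alph*)]
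\item We have
\[N_n(x)-N_{n+1}(x)=\sum_{e:\ \theta<x-\lambda_e\le\theta+1}q_e(x-\lambda_e)+\sum_{e=vw}\ \int_{[\theta,\theta+1]\cap[x-\lambda_e,\,x-d_v]}f_e^+(\sigma)\,d\sigma.\]
In particular, $N_{n+1}\le N_n$.
\item If $\sigma\in[\theta,\theta+1]$ and $0\le\omega\le q_e(\sigma)/\nu_e$, then $N_{n+1}(\sigma+\lambda_e+\omega)-N_{n+1}(\sigma+\lambda_e)\ge\omega$.
\item If $N_n(x)\ge m\ge0$, then $N_{n+1}(x+m+1)\ge m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:step}, the left side is $\sum_e(\alpha_e-\beta_e)([a,x))$. Fix $e=vw$ and put $s=x-\lambda_e$. If $s\le\theta$, only the density of $\alpha_e$ contributes, and it gives the stated integral. If $s>\theta+1$, both measures are counted in full and cancel. If $\theta<s\le\theta+1$, the contribution is
\[F_e^+(\min\{\theta+1,x-d_v\})-F_e^-(s+\tau_e),\]
which is $q_e(s)$ plus the stated integral.

(b) By \eqref{eq:step}, it suffices to show that $\beta_e$ gives mass at least $\omega$ to $[\sigma+\lambda_e,\sigma+\lambda_e+\omega)$. If $\sigma+\omega\le\theta+1$, then $\beta_e$ has density $\nu_e\ge1$ on this interval, by \eqref{eq:cap} and \eqref{eq:drain}. Otherwise the interval contains the atom of $\beta_e$, and its mass is $F_e^+(\theta+1)-F_e^-(\sigma+\tau_e)\ge q_e(\sigma)\ge\omega$.

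(c) Suppose first that some edge $e=vw$ with $r_e>m$ is active at a time $\sigma\in[\theta,\theta+1]$ with $\sigma+d_v<x$. Let $P$ be a physically shortest $v$-$t$ path. For $e'\in P$ the measure $\beta_{e'}$ has mass at least $q_{e'}(\sigma)$, and it is concentrated on $[a,x+1)$ because $\lambda_{e'}\le d_v$. Observation~\ref{obs:detour} gives $N_{n+1}(x+1)\ge m$.

If there is no such edge, then every edge with $\alpha_e([a,x))>0$ satisfies $\theta+\lambda_e<x+m$, so that all of $\beta_e$ lies in $[a,x+m+1)$. Hence $\beta_e([a,x+m+1))\ge\alpha_e([a,x))$ for all $e$, and \eqref{eq:step} gives $N_{n+1}(x+m+1)\ge N_n(x)$.
\end{proof}

The two sums in (a) are the effects of waiting and of detours. To separate them, we imagine that the flow is fed, at its virtual arrival times, into a single queue of capacity $1$. By the usual min-plus formula (see~\cite{LT}), the cumulative output of that queue is
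\[S_n(x)\coloneqq\min_{a\le z\le x}\big(N_n(z)+x-z\big).\]
The minimum is attained by lower semicontinuity. For $a\le x\le y$ we have
\begin{equation}\label{eq:S}
S_n(y)=\min\Big\{S_n(x)+y-x,\ \min_{x\le z\le y}\big(N_n(z)+y-z\big)\Big\}.
\end{equation}
We need four properties.
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item $S_n$ is non-decreasing and $1$-Lipschitz, and $0\le S_{n+1}\le S_n\le N_n$.
\item If $N_n(x)\ge m\ge 0$, then $S_n(x+m)\ge m$.
\item If $N_n(z)-N_n(x)\ge z-x$ for all $z\in[x,y]$, then $S_n$ has slope $1$ on $[x,y]$.
\item If $N_n>S_n$ on $[x,y]$, then $S_n$ has slope $1$ on $[x,y]$.
\end{enumerate}
The first three follow from the definition and \eqref{eq:S}. For (S4), a minimizer $z$ for $S_n(y)$ is also one for $S_n(z)$. Thus $N_n(z)=S_n(z)$, so $z<x$, and the first term in \eqref{eq:S} is the minimum. We will also use repeatedly that if $S_n$ has slope $1$ on an open set, and its values there lie in an interval of length $c$, then the set has measure at most $c$. We write $|\cdot|$ for Lebesgue measure.

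\begin{defn}
For an integer $k\ge1$, step $n$ is \emph{$k$-critical} if the functions $\min\{S_n,k/2\}$ and $\min\{S_{n+1},k/2\}$ differ. The number of $k$-critical steps is denoted by $R_k$.
\end{defn}

The next lemma shows that a critical step requires queues of total waiting time $1$ among the first $k/2$ units of flow.

\begin{lemma}\label{lem:comb}
If step $n$ is $k$-critical, there are finitely many intervals $(x_h,x_h+\omega_h)\subseteq[a,\infty)$ with $\omega_h>0$ and $\sum_h\omega_h=1$, whose left endpoints have pairwise distance at least $1$, such that $S_{n+1}$ has slope $1$ on each of them and, for $y\in(x_h,x_h+\omega_h)$,
\begin{equation}\label{eq:comb}
N_{n+1}(y)<k/2\qquad\text{and}\qquad N_n(y)-N_{n+2}(y)\ge x_h+\omega_h-y.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=a+n$. Choose $y_0$ with $S_{n+1}(y_0)<\min\{S_n(y_0),k/2\}$, and let $z$ be the smallest minimizer in the definition of $S_{n+1}(y_0)$. Then
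\[N_{n+1}(z)<k/2,\qquad N_{n+1}(z)<N_n(z),\]
and $N_{n+1}(z)-N_{n+1}(z')<z-z'$ for all $z'\in[a,z)$. Comparing the last inequality with Lemma~\ref{lem:step}(b) shows that, for every edge $e$ and every $\sigma\in[\theta,\theta+1]$,
\begin{equation}\label{eq:free}
\sigma+\lambda_e<z\quad\Longrightarrow\quad\sigma+\lambda_e+q_e(\sigma)/\nu_e<z.
\end{equation}
Letting $\sigma$ increase to $z-\lambda_e$, we get $q_e(z-\lambda_e)=0$ whenever $\theta<z-\lambda_e\le\theta+1$. So the first sum in Lemma~\ref{lem:step}(a) vanishes at $x=z$, and the second must be positive. Hence some edge $e=vw$ with $r_e\ge1$ is active at a time $\sigma\in(\theta,\theta+1)$ with $\sigma+d_v<z$.

Let $e_1,e_2,\dots$ be the edges of a physically shortest $v$-$t$ path, and put $x_h\coloneqq\sigma+\lambda_{e_h}$. The $\lambda_{e_h}$ are distinct integers of size at most $d_v$. Thus the $x_h$ are smaller than $z$ and at least $1$ apart. By Observation~\ref{obs:detour} we can choose numbers $0\le\omega_h\le q_{e_h}(\sigma)/\nu_{e_h}$ with sum $1$. We discard the indices with $\omega_h=0$.

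The statement on the slope follows from Lemma~\ref{lem:step}(b) and (S3). Let $y\in(x_h,x_h+\omega_h)$. By \eqref{eq:free} we have $y<z$, so $N_{n+1}(y)<k/2$. Moreover, $y-\lambda_{e_h}\in(\theta,\theta+2)$. Lemma~\ref{lem:step}(a), applied to steps $n$ and $n+1$, and \eqref{eq:drain} give
\[N_n(y)-N_{n+2}(y)\ge q_{e_h}(y-\lambda_{e_h})\ge\nu_{e_h}(x_h+\omega_h-y)\ge x_h+\omega_h-y.\qedhere\]
\end{proof}

We now count the critical steps. The intervals in Lemma~\ref{lem:comb} may be many and very short, so the area between $N_n$ and $N_{n+2}$ need not be bounded away from zero. We therefore weight each part of this area by the inverse length of the busy period of the imaginary queue in which it lies.

\begin{lemma}\label{lem:count}
For every $k\ge1$ we have $R_k+1\le256^{k-1}$.
\end{lemma}

\begin{proof}
We use induction on $k$. For each $k$-critical step $n$, fix intervals as in Lemma~\ref{lem:comb}. They are disjoint, so their union $J_n$ has measure $1$. Up to finitely many points, $J_n$ is the union of the sets
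\[J_{n,j}\coloneqq\{y\in J_n\mid(j-1)/2<S_{n+1}(y)<j/2\},\qquad j=1,\dots,k,\]
and each of these has measure at most $1/2$. For $k=1$ this is impossible, so $R_1=0$. For $k\ge2$ we get $\sum_{j<k}|J_{n,j}|\ge1/2$. Hence $|J_{n,k-i}|\ge2^{-i-1}$ for some $i\in\{1,\dots,k-1\}$. We choose one such $i$ and call it the \emph{type} of step $n$.

Fix $i$ and put $j\coloneqq k-i$. The steps that are not $j$-critical form at most $R_j+1$ maximal sequences of consecutive steps, which we call \emph{runs}.

\begin{claim}\label{cl:run}
Apart from its last step, if it has one, a run contains at most $8(i+3)4^i$ steps of type $i$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:run}]
Let $n_0$ be the first step of the run. Let $\mathcal T$ be a finite non-empty set of steps $n$ of type $i$ such that both $n$ and $n+1$ belong to the run. Put $S\coloneqq S_{n_0}$ and $\tilde N_n\coloneqq\min\{N_n,k/2+1\}$, and define
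\[I\coloneqq\{y\mid(j-1)/2<S(y)<j/2\},\qquad W\coloneqq\{y\mid(j-1)/2<S(y)<\tilde N_{n_0}(y)\}.\]
No step of the run is $j$-critical. For $n\in\mathcal T$ we therefore have $J_{n,j}=J_n\cap I$, and $\tilde N_{n+2}\ge S_{n+2}=S$ on $I$.

The set $I$ is an open interval. The set $W$ is open because $\tilde N_{n_0}$ is lower semicontinuous, and $S$ has slope $1$ on $W$ by (S4). Hence
\begin{equation}\label{eq:W}
|W|\le(i+3)/2\qquad\text{and}\qquad|W\cap I|\le1/2.
\end{equation}
For $y\in W$, let $B(y)$ be the component of $W$ that contains $y$. Its right endpoint $b$ is not in $W$, so $\tilde N_{n_0}(y)\le\tilde N_{n_0}(b)\le S(b)\le S(y)+|B(y)|$.

For $n\in\mathcal T$, define $\varphi_n(y)\coloneqq x_h+\omega_h-y$ on each interval $(x_h,x_h+\omega_h)$ of $J_n$, and $\varphi_n\coloneqq0$ elsewhere. Since $\varphi_n\le1$, the two inequalities in \eqref{eq:comb} give $\varphi_n\le\tilde N_n-\tilde N_{n+2}$. The functions $\tilde N_n$ are non-increasing in $n$, so telescoping separately over even and odd $n$ yields
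\[\sum_{n\in\mathcal T}\varphi_n(y)\le2\big(\tilde N_{n_0}(y)-S(y)\big)\qquad\text{for }y\in I.\]
In particular, $J_n\cap I\subseteq W$ for $n\in\mathcal T$, and
\begin{equation}\label{eq:budget}
\sum_{n\in\mathcal T}\int_{W\cap I}\frac{\varphi_n(y)}{|B(y)|}\,dy\le2\,|W\cap I|\le1.
\end{equation}

Fix $n\in\mathcal T$, and let $C$ range over the non-empty intersections of $I$ with the intervals of $J_n$. Each $C$ is an interval, lies in one component $B_C$ of $W$, and satisfies $\int_C\varphi_n\ge|C|^2/2$. A component $B$ occurs for at most two $C$. Otherwise the interval $B\cap I$, which has length at most $1/2$, would contain two of the left endpoints $x_h$. So $\sum_C|B_C|\le i+3$ by \eqref{eq:W}. The Cauchy--Schwarz inequality now gives
\[\int_{W\cap I}\frac{\varphi_n(y)}{|B(y)|}\,dy\ge\sum_C\frac{|C|^2}{2|B_C|}\ge\frac{\big(\sum_C|C|\big)^2}{2\sum_C|B_C|}\ge\frac{4^{-i-1}}{2(i+3)}.\]
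Together with \eqref{eq:budget}, this shows $|\mathcal T|\le8(i+3)4^i$.
\end{proof}

Counting also the $j$-critical steps and the last step of each run, we find at most
\[(R_{k-i}+1)\big(8(i+3)4^i+2\big)-1\]
steps of type $i$. Since $8(i+3)4^i+2\le130\cdot5^{i-1}$, the induction hypothesis gives
\[R_k+1\le\sum_{i=1}^{k-1}256^{k-i-1}\cdot130\cdot5^{i-1}\le\frac{130}{251}\cdot256^{k-1}.\qedhere\]
\end{proof}

This bounds the delay of the foremost flow, independently of the network.

\begin{lemma}\label{lem:delay}
For every $x\ge a$ and every integer $M\ge1$,
\[Z(x+2M)-Z(a)\ge\min\Big\{N_0(x),\ \frac{\log(M+1)}{18}\Big\}.\]
\end{lemma}

\begin{proof}
Choose the integer $k\ge1$ with $512^{k-1}\le M<512^k$. Then $k/2\ge\log(M+1)/18$. Put $m\coloneqq\min\{N_0(x),k/2\}$. By (S2) we have $S_0(x+m)\ge m$.

Suppose that $S_n(y)\ge m$. If step $n$ is not $k$-critical, then $S_{n+1}(y)\ge m$. In any case $N_n(y)\ge m$, so Lemma~\ref{lem:step}(c) and (S2) give $S_{n+1}(y+2m+1)\ge m$. Consequently, $N_n(y^*)\ge S_n(y^*)\ge m$ for all $n$, where
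\[y^*\coloneqq x+m+(2m+1)R_k\le x+(k+1)256^{k-1}\le x+2\cdot512^{k-1}\le x+2M.\]
For large $n$ we have $N_n(y^*)=Z(y^*)-Z(a)$.
\end{proof}

\begin{theorem}\label{thm:term}
Let $L$ be an integer with $L\ge\lambda_e$ for all $e$, for instance $L=\tau$. Every IDE $f$ in a multi-source single-sink network satisfies
\[\Theta(f)\le\theta_0+3L\Big\lceil\frac{18\,U}{\log(L+1)}\Big\rceil\qquad\text{and}\qquad\Xi(f)\le3LU\Big\lceil\frac{18\,U}{\log(L+1)}\Big\rceil.\]
\end{theorem}

\begin{proof}
Put $\kappa\coloneqq\log(L+1)/18$. For any starting time $a$ and any $x>a+L$ we have $N_0(x)\ge\load(a)$. Lemma~\ref{lem:delay} with $M=L$ and the continuity of $Z$ give
\[Z(a+3L)-Z(a)\ge\min\{\load(a),\kappa\}\qquad\text{for all }a\ge0.\]
Applying this $\lceil U/\kappa\rceil$ times, beginning at $a=\theta_0$, proves the first bound. Since $\load\le U$, we also get $\load(a)\le\lceil U/\kappa\rceil\,(Z(a+3L)-Z(a))$. The second bound follows because $\int_0^\infty(Z(a+3L)-Z(a))\,da\le3LU$.
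\end{proof}

\begin{theorem}\label{thm:upper}
For all integers $U\ge1$ and $\tau\ge2$, both $\MPoA(U,\tau)$ and $\TPoA(U,\tau)$ are at most $162\,U\tau/\log\tau$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:term} and Lemma~\ref{lem:opt}, both are at most $3\tau\lceil18U/\log\tau\rceil$. If $U\ge(\log\tau)/36$, this is at most $162\,U\tau/\log\tau$.

Otherwise we apply Lemma~\ref{lem:delay} with $a=0$ and $M=2^{18U}-1$. Here $N_0=A\le U$, so $Z(x+2M)\ge A(x)$. Let $g$ be any feasible flow, and let $Z_g$ be its arrival function. By Lemma~\ref{lem:opt}, $Z(x+2M)\ge Z_g(x)$ for all $x$. Hence $\Theta(f)\le\Theta(g)+2M$ and
\[\Xi(f)-\Xi(g)\le\int_0^\infty\big(Z(x+2M)-Z(x)\big)\,dx\le2MU.\]
So both ratios are at most $1+2M\le2\sqrt\tau\le162\,U\tau/\log\tau$.
\end{proof}

For small volumes the same lemmas give a stronger bound.

\begin{theorem}\label{thm:small}
For all $U$ and $\tau$ we have $\MPoA(U,\tau)\le2(U+4)^2\,2^{6\sqrt{U\log(U+4)}}$. In particular, $\MPoA(U,\tau)=\tau^{o(1)}$ if $U=o(\log^2\tau/\log\log\tau)$.
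\end{theorem}

\begin{proof}
Let $g$ be a feasible flow of finite makespan, and put $x_0\coloneqq\lceil\Theta(g)\rceil\le2\Theta(g)$. For the starting time $0$, Lemma~\ref{lem:opt} gives $N_0(x_0)=U$. By Lemma~\ref{lem:step}(c), $N_n(x_0+n(U+1))=U$ for all $n$. Moving the starting time to $a=n$ only removes the first term of $\mu_n$, so for this starting time $N_0(x_0+n(U+1))=U-Z(n)$. For $n\ge x_0$, Lemma~\ref{lem:delay} with $M=n$ therefore yields
\[Z\big(n(U+4)\big)\ge\min\{U,\ Z(n)+\log(n+1)/18\}.\]
By induction, $Z(x_0(U+4)^i)\ge\min\{U,\ i(i-1)\log(U+4)/36\}$. The right side equals $U$ for $i=1+\lceil6\sqrt{U/\log(U+4)}\,\rceil$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In our instance a pulse of flow starts near the sink and climbs a \emph{ramp} that leads away from it. The ramp has exits into two \emph{ladders}, which lead back to the sink. At $\bigO(k)$ consecutive exits the pulse loses a constant volume each. This flow forms a counter with $k$ bits in each ladder, and the two counters take turns to block the next $2(2^k-1)$ exits. Higher on the ramp there is room for larger counters. The last part of the ramp is closed to a cycle, on which the pulse loses a volume of only $\bigO(K)$ in time $\Omega(2^K)$.

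\begin{theorem}\label{thm:slow}
For all integers $K\ge1$ and $U\ge896K^2$ there is a network with total edge travel time less than $2^{K+9}$ and a single source with inflow rate $U\cdot\one_{[0,1)}$ that has a feasible flow $g$ and an IDE $f$ with
\[\Theta(g)=36,\qquad\Xi(g)=35\,U,\qquad\Theta(f)\ge\frac{2^KU}{150K},\qquad\Xi(f)\ge\frac{2^KU^2}{300K}.\]
\end{theorem}

Before the proof we describe the network and the counter.

\paragraph{The Network.}
Put $s_k\coloneqq12k+2^{k+1}$. Starting at $32$, we lay out $2K$ consecutive blocks of integers, called \emph{stages}, of \emph{orders} $1,1,2,2,\dots,K,K$. A stage of order $k$ with first element $D$ is $\{D,\dots,D+s_k-1\}$. Let $H$ be the first integer after the last stage. Since $s_1=16$, $s_{k+1}\le2s_k$ and $s_k\le8\cdot2^k$, we have
\begin{equation}\label{eq:stages}
D\ge2s_k\ \text{ for every stage},\qquad64\le H\le32\cdot2^K.
\end{equation}

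The ramp has nodes $v_{32},\dots,v_H$, and $v_{32}$ is the source. In a stage of order $k$, the first $12k+2$ nodes are \emph{loading nodes} and the other $2(2^k-1)$ are \emph{blocked nodes}. The two ladders are numbered $0$ and $1$. Each has its own nodes $a_i,b_i$ for $1\le i\le H$, and $a_0=b_0=t$. The edges are listed below. The exit of $v_j$ leads into ladder $j\bmod2$.

\begin{center}
\begin{tabular}{lllccc}
name&edge&range&$\tau_e$&$\nu_e$&$r_e$\\\hline
narrow lane&$a_ia_{i-1}$&$1\le i\le H$&1&1&0\\
wide lane&$b_ib_{i-1}$&$1\le i\le H$&1&$U$&0\\
merge edge&$b_{i+1}a_i$&$1\le i\le H-1$&1&$U$&0\\
switch edge&$a_ib_{i+2}$&$1\le i\le H-2$&1&$U$&3\\\hline
ramp edge&$v_jv_{j+1}$&$32\le j<H$&2&$U$&3\\
exit&$v_jb_{j-1}$&$v_j$ loading&1&2&0\\
exit&$v_ja_{j-1}$&$v_j$ blocked&1&2&0\\
return edge&$v_Hv_{H-s_K}$&&$s_K$&$U$&0\\
bypass&$v_{32}t$&&35&$U$&3
\end{tabular}
\end{center}

No edge lowers the index by more than its travel time, and every node other than $t$ has an outgoing edge that attains equality. So the physical distance of a node to $t$ is its index, which justifies the last column. The total travel time of the edges is at most $8H+2H+H+s_K+35\le13H<2^{K+9}$.

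Within a ladder, let $Q_i(\theta)$ be the sum of the queue lengths on the narrow lane between $a_i$ and $t$.

\begin{obs}\label{obs:ladder}
Suppose that at some time a ladder has queues only on its narrow lane, and that $Q_H\le3$. Then $\ell_{b_i}=i$. Also $\ell_{a_i}=i+Q_i$, because a path from $a_i$ that leaves the narrow lane has physical length at least $i+3$. Consequently:
\begin{itemize}
\item all edges of both lanes are active;
\item the merge edge into $a_i$ is active if $Q_i=0$;
\item the switch edge out of $a_i$ is active if $Q_i=3$.
\end{itemize}
\end{obs}

\paragraph{The Counter.}
For an integer $x$, a \emph{packet in slot $x$} is one unit of flow that travels at rate $1$ and has virtual arrival times $[x,x+1)$. It passes a node of index $i$ during $[x-i,x-i+1)$. Unless stated otherwise, a packet follows its lane. It keeps its slot as long as it does not wait or use a switch edge.

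A \emph{train} consists of four packets. A \emph{charged train at $x$} has packets in slots $x,x+1,x+2$ on the narrow lane and one packet in slot $x+2$ on the wide lane. A \emph{discharged train at $x$} has packets in slots $x,\dots,x+3$ on the narrow lane. We use two operations, each with an integer time parameter $p$.

\emph{Firing a charged train at time $p$.} Let $i=x+3-p$. The packet on the wide lane enters the merge edge into $a_i$ during $[p-2,p-1)$. The edge $a_ia_{i-1}$ then receives flow at rate $1$ during $[p-3,p-1)$ and at rate $2$ during $[p-1,p)$. Its queue length is
\begin{equation}\label{eq:tent}
\max\{0,\,1-|\theta-p|\},
\end{equation}
and it forwards flow at rate $1$ during $[p-3,p+1)$. The result is a discharged train at $x$.

\emph{Recharging a discharged train at time $p$.} Let $i=x+1-p$. The packet in slot $x$ enters the switch edge out of $a_i$ during $[p-1,p)$. It reaches the wide lane during $[p,p+1)$, in slot $x+3$. The result is a charged train at $x+1$.

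\begin{lemma}\label{lem:counter}
Let $k\ge1$, $T$ and $j$ be integers with $2s_k\le j\le H-12k$. Put $p_r\coloneqq T+24k+4r$ for $r=1,\dots,2^k-1$. Suppose that at time $p_1-3$ a ladder contains charged trains at $T+j+6h$ for $h=0,\dots,6k-1$, and no other flow. Then these trains can be routed to $t$ along active edges such that
\begin{enumerate}[label=(\alph*)]
\item $Q_H\le3$ at all times, and $Q_H=0$ outside the intervals $(p_r-2,p_r+1)$;
\item $Q_{j+12k}=3$ on every interval $[p_r-1,p_r]$;
\item merge and switch edges are entered only during the intervals $[p_r-3,p_r)$;
\item all virtual arrival times stay in $[T+j,\,T+j+3s_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the trains into $k$ groups of six consecutive trains, called \emph{bits}. A train is \emph{behind} another if its position $x$ is larger. In round $r=1,\dots,2^k-1$ we take the rearmost bit whose trains are charged, and
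\begin{itemize}
\item fire its three rear trains at time $p_r-1$,
\item fire its three front trains at time $p_r$,
\item recharge all trains of all bits behind it at time $p_r$.
\end{itemize}
Read charged bits as $1$ and discharged bits as $0$, with the foremost bit the most significant. The initial value is $2^k-1$ and each round subtracts $1$, so a charged bit exists in every round. All lane changes and queues of round $r$ lie in $[p_r-3,p_r+1]$. Thus each round is complete when the next one begins, and (c) holds.

Whenever a train is recharged, so are all trains behind it. The positions of consecutive trains therefore always differ by at least $6$. A train at $x$ uses only the slots $x,\dots,x+3$, also during an operation. Flow at the tail of the same narrow edge at the same time has the same virtual arrival time. Hence different trains never meet there, and the operations work as described.

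At the start of round $r$ every position satisfies
\[T+j\le x\le T+j+36k-6+(r-1).\]
The merge and switch edges used in this round have endpoints with indices between $x+1-p_r\ge j-2s_k+5\ge5$ and $x+5-p_r<j+12k$. So these edges exist, and all queues count towards $Q_{j+12k}$. The bound on the positions also gives (d), as $36k+2^k<3s_k$.

By \eqref{eq:tent}, the total queue length in round $r$ is
\[3\max\{0,1-|\theta-p_r+1|\}+3\max\{0,1-|\theta-p_r|\}.\]
This proves (a) and (b).

It remains to check the lane changes against Observation~\ref{obs:ladder}. Write $p=p_r$. The three rear trains enter their merge edges during $[p-3,p-2)$, when there is no queue. A front train at $x$ enters the merge edge into $a_{x+3-p}$ during $[p-2,p-1)$. At that time only the rear trains have queues. For a rear train at $x'>x$ the queue is at $a_{x'+4-p}$, so $Q_{x+3-p}=0$. Finally, a train at $x''$ that is recharged enters the switch edge out of $a_{x''+1-p}$ during $[p-1,p)$. All six firing trains have positions at most $x''-6$, so their queues are at indices at most $x''-2-p$. Hence $Q_{x''+1-p}=3$.
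\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
The flow $g$ sends everything through the bypass. We construct $f$ by first describing the flow on the ramp and then the flow in the ladders.

\emph{The pulse.} A \emph{visit} of the pulse to $v_j$ with \emph{end time} $T$ means that flow arrives at $v_j$ at a constant rate $y\le U$ during $[T-\omega,T)$, where $T$ is an integer and $0<\omega\le1$. The network inflow is a visit to $v_{32}$ with end time $1$. At a blocked node the whole pulse takes the ramp edge, and at $v_H$ it takes the return edge. At a loading node it splits as in~\cite[Observation~4.2]{GH}:
\begin{itemize}
\item If $(y-2)\omega\le6$, the whole pulse enters the exit, and we say that it \emph{dies}. This requires $y\omega\le8$.
\item Otherwise all flow enters the exit for the first $6/(y-2)$ time units, after which the queue there has length $6$. From then until time $T$, the exit receives flow at rate $2$ and the ramp edge at rate $y-2$.
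\end{itemize}
In both cases the waiting time on the exit is at most $3$, and the queue is gone by time $T+3$. In the second case the pulse loses a volume of $6+2\omega\in(6,8]$, and this flow reaches $b_{j-1}$ at rate $2$ with virtual arrival times
\begin{equation}\label{eq:release}
[T+j-\omega,\ T+j+3).
\end{equation}
Each ramp edge increases $T$ by $2$ and $T+j$ by $3$. The return edge leaves $T+j$ and the parity of $j$ unchanged. So the pulse passes through all stages, and then repeatedly through the last one until it dies.

\emph{The ladders.} Consider a pass through a stage of order $k$ with first element $D$, and suppose that the pulse survives it. Fix a ladder. Let $j\in\{D,D+1\}$ have the parity of this ladder, and let $T$ be the end time of the visit to $v_j$. The nodes of the stage with an exit into this ladder are $v_{j+2h}$ for $0\le h<6k+2^k$, and their visits have end times $T+4h$. They are loading nodes for $h\le6k$ and blocked nodes for $h>6k$.

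For $h<6k$ put $x=T+j+6h$. By \eqref{eq:release}, the flow released at $v_{j+2h}$ contains two packets in each of the slots $x,x+1,x+2$. When they reach $b_{j+2h-1}$, we send one packet of each slot into the merge edge. These three packets and the second packet of slot $x+2$ form a charged train at $x$. All other released flow, including that for $h=6k$, follows the wide lane to $t$.

The merge edges are entered during $[T+1,T+24k)$, so all $6k$ trains are on the lanes by time $T+24k+1=p_1-3$. From then on we route them as in Lemma~\ref{lem:counter}, whose condition on $j$ holds by \eqref{eq:stages} and $D+s_k\le H$. Note that $p_r$ is the end time of the visit to the blocked node $v_{j+12k+2r}$. In the pass in which the pulse dies we form no trains, and all released flow follows the wide lanes.

\begin{claim}\label{cl:ide}
The flow $f$ so defined is an IDE.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:ide}]
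We first consider one ladder. From one pass to the next, $T+j$ grows by $3s_k$ and $T$ grows by at least $2s_k$. By Lemma~\ref{lem:counter}(d), trains from different passes have disjoint virtual arrival times and never meet. The flow released at different visits also has disjoint virtual arrival times at its release. So the flow outside the trains has rate at most $2$, and no ladder edge of capacity $U$ has a queue.

All queues and lane changes that belong to one pass lie in $[T+1,T+2s_k-3]$, and these intervals are disjoint for different passes. Hence each counter sees exactly the queues described in Lemma~\ref{lem:counter}. Moreover, $Q_H=0$ on $[T-3,T+24k+2]$, so the merge edges used to form the trains are active. Thus all flow in the ladders uses active edges.

Now consider a visit to any node $v_j$ with $j<H$, with end time $T$. We show that
\begin{equation}\label{eq:next}
\ell_{v_{j+1}}=j+1\qquad\text{on }[T-1,T).
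\end{equation}
There are three cases.
\begin{itemize}
\item If $v_{j+1}$ is a loading node, its previous visit, if any, had end time $T+2-3s_K$. So its exit has no queue, and neither has the wide lane.
\item If $v_{j+1}=v_H$, the return edge leads to a loading node whose previous visit had end time $T+2-2s_K$. The same argument applies.
\item If $v_{j+1}$ is blocked, the corresponding round has $p_r=T+2$, and its ladder has no queue on $[p_r-3,p_r-2]=[T-1,T]$. If the pulse dies in this pass, no counter is started, and again there is no queue.
\end{itemize}
By \eqref{eq:next}, during the visit the best route from $v_j$ through the ramp edge has instantaneous length $j+3$. For $j=32$ the bypass has the same length.

If $v_j$ is a loading node, the best route through its exit has length $j+q/2$, where $q\le6$ is the queue on the exit. So the exit is active throughout the visit. The ramp edge is active when $q=6$, and only then is it used. If $v_j$ is blocked, the best route through its exit has length $j+Q_{j-1}=j+3$ by Lemma~\ref{lem:counter}(a) and (b). So the ramp edge is active. Finally, the return edge is the only edge leaving $v_H$ and is always active.
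\end{proof}

\emph{The objectives.} A pass through a stage of order $k$ costs the pulse a volume of at most $8(12k+2)\le112k$. Before its first visit to $v_H$ it therefore loses at most $112K(K+1)\le224K^2\le U/4$. Each lap from $v_H$ back to $v_H$ costs at most $112K$ and takes time $3s_K\ge6\cdot2^K$.

During the first $\lfloor U/(448K)\rfloor\ge U/(896K)$ laps the pulse thus keeps a volume of at least $U/2>8$, and in particular it does not die. So $\load\ge U/2$ on an interval of length at least
\[6\cdot2^K\cdot\frac{U}{896K}\ge\frac{2^KU}{150K}.\]
This gives the bounds on $\Theta(f)$ and $\Xi(f)$.
\end{proof}

\begin{theorem}\label{thm:lower}
For all integers $\tau\ge2^{10}$ and $U\ge900\log^2\tau$, both $\MPoA(U,\tau)$ and $\TPoA(U,\tau)$ are at least $2^{-24}\,U\tau/\log\tau$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:slow} with $K\coloneqq\lfloor\log\tau\rfloor-9$. Add a new node with one edge to $t$, whose travel time brings the total to exactly $\tau$. This affects neither $f$ nor $g$. Since $2^K>\tau/1024$ and $K\le\log\tau$, both ratios are at least
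\[\frac{2^KU}{35\cdot300\,K}\ge2^{-24}\,\frac{U\tau}{\log\tau}.\qedhere\]
\end{proof}

\begin{remark}
The bounds of Theorem~\ref{thm:term} with $L=\tau$ are tight up to constant factors for \emph{all} positive integers $U$. Let $K$ be as in the last proof. If $U\ge224K$, move the source to $v_{H-s_K}$. The pulse then needs no ascent and completes $\lfloor U/(224K)\rfloor$ laps with a volume of at least $U/2$. If $U<224K$, the bounds are of order $\theta_0+\tau$ and $U\tau$, and a single edge of travel time $\tau$ attains them. For $\tau<2^{10}$, a single edge of capacity $1$ suffices.
\end{remark}

\section{Conclusions and Open Questions}

For single-sink networks with $U\ge900\log^2\tau$, the price of anarchy of IDE is of order $U\tau/\log\tau$ for both objectives. The logarithm has the same origin in both bounds: $m$ units of flow can hold back the flow behind them for a time exponential in $m$, and no longer.

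Two questions remain. The first concerns very small volumes. Theorems~\ref{thm:slow} and~\ref{thm:small} place $\sup_\tau\MPoA(U,\tau)$ between $2^{\Omega(\sqrt U)}$ and $2^{\bigO(\sqrt{U\log U})}$, and we do not know the correct exponent. The second concerns ties. Our counter relies on a particular choice among active edges, as the definition of the price of anarchy permits. It would be interesting to know whether there are networks in which every IDE is this inefficient.

\end{document}
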